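\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
{\Large Cancellation of quadratic spaces over real affine algebras\\
and finitely generated rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $A$ be a commutative ring of dimension $d$ which is finitely generated over $\BR$ or over $\BZ[1/2]$. Bass \cite{B} showed that projective $A$-modules of rank $>d$ are cancellative. Over $\BR$, one can go below his bound when the real points are kept out of the way. Ojanguren and Parimala \cite{OP} and Keshari \cite{K} did this around a hypersurface with no real point. Banerjee, Fasel and Lerbet \cite{BFL} did it for smooth varieties with few real points.

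For projective modules with a quadratic form, real points are a more serious difficulty. The counterpart of Bass' theorem is Roy's theorem \cite{R}: a quadratic space containing $d+1$ hyperbolic planes is cancellative. Later versions, such as \cite{MKV}, also need a large Witt index. But a space which is definite at one real point contains no hyperbolic plane, whatever its rank, and Parimala's examples \cite{Pa} show that cancellation can fail for such spaces. Cancellation without isotropy is known over semilocal rings and, more generally, over LG-rings \cite{GN}. In dimension one there are Harder's theorem for the affine line (\cite{L2}, Chapter VII) and strong approximation for $S$-integers. We know of no general result in higher dimension, even on whether a long row with $\sum a_i^2=1$ can be completed to an orthogonal matrix.

Our main result (\ref{cancel}) removes isotropy from Roy's theorem. Nothing is assumed about the singularities of $A$, its real locus or the signatures of the forms.
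\medskip

\noindent{\bf Theorem A :}
{\it There is an integer $N$, depending only on $d$, with the following property. Let $D$ be an orthogonal sum of quadratic spaces of rank one over $A$, and let $H$ be an orthogonal summand of a sum of copies of $D$. Let $E$ be a quadratic space which has the sum of $N$ copies of $D$ as an orthogonal summand. Then $E\perp H\simeq E'\perp H$ implies $E\simeq E'$.

In particular, every row $(a_1,\ldots,a_n)$ over $A$ with $\sum a_i^2=1$ and $n>N$ is the first row of an orthogonal matrix.}
\medskip

For $D=\langle 1,-1\rangle$, every $H$ is allowed and this is Roy's theorem, with a worse bound. The essential new case is $D=\langle 1\rangle$. A condition on the rank of $E$ alone would not suffice (\ref{sharp}).

Let $O_n(A)$ be the orthogonal group of $x_1^2+\cdots+x_n^2$. Homological stability for these groups was proved by Vogtmann \cite{V} for fields of finite Pythagoras number, and by Collinet \cite{C} for certain rings of $S$-integers such as $\BZ[1/2]$. In arbitrary dimension, stability is known for the groups of hyperbolic forms \cite{MK}. We obtain it for sums of squares (\ref{stability}).
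\medskip

\noindent{\bf Theorem B :}
{\it The map $H_i(O_n(A),\BZ)\to H_i(O_{n+1}(A),\BZ)$ is bijective for $n\geq N(i+1)$.}
\medskip

We first treat rings with compact real locus. There we bound the number of squares needed for a positive element, and deduce that every subbundle of small rank is orthogonal to some unit vector. Over a general ring, the direction of a vector $t\in A^n$ is defined over a subring of $A_s$ with compact real locus, where $s=\sum t_i^2$. Two constructions with reflections, (\ref{contract}) and (\ref{clear}), then remove the denominator $s$.

\section{Preliminaries}

Throughout, $k$ is $\BR$ or $\BZ[1/2]$, and an {\it affine algebra} is a finitely generated commutative $k$-algebra. The zero ring has dimension $-1$. If $B\subset A$ are affine algebras, then $\dim B\leq\dim A$. Indeed, every minimal prime of $B$ lies under a prime of $A$, and for domains one compares transcendence degrees.

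We write $V(A)$ for the real algebraic set of $k$-homomorphisms $A\to\BR$. The notation $a>0$ means that $a$ is positive at every point of $V(A)$. We call $A$ {\it compact} if $V(A)$ is compact, possibly empty. Quotients of compact algebras are compact.

A {\it quadratic space} is a finitely generated projective module $E$ with a symmetric bilinear form $\langle\,,\rangle$ which identifies $E$ with $E^*$. We put $q(x)=\langle x,x\rangle$ and call $x$ a {\it unit vector} if $q(x)=1$. The module $A^n$ always carries the form $\sum x_iy_i$, and $e_1,\ldots,e_n$ is its standard basis. If $q(r)$ is invertible, we have the reflection
$$\tau_r(x)=x-2\langle x,r\rangle q(r)^{-1}r .$$
Two orthogonal unit vectors $u,v$ are exchanged by $\tau_{u-v}$.

For a submodule $M\subset A^n$ and a prime $\p$, let $M(\p)$ be the span of the image of $M$ in $\kappa(\p)^n$. Recall that a map of finitely generated projective modules is split injective if it is injective over every $\kappa(\p)$. If $M$ is a direct summand of $A^n$, then $M^\perp$ is the kernel of the split surjection $A^n\to M^*$, so it commutes with base change. The form on a direct summand may be degenerate.

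We need two families of integer matrices. For every $n$, there are symmetric matrices $\gamma_1,\ldots,\gamma_n$ of size $2^n$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Thus $\gamma(v)=\sum v_i\gamma_i$ satisfies $\gamma(v)^2=q(v)$. Left multiplication by the basic octonions gives matrices $J_0=1,J_1,\ldots,J_7$ of size $8$ with $J_i^tJ_j+J_j^tJ_i=2\delta_{ij}$.
\medskip

The first statement is Noether normalization when $k=\BR$. For $k=\BZ[1/2]$, it follows from Suslin's theorem that an ideal of height $>\dim k$ in $k[x_1,\ldots,x_n]$ contains a monic polynomial after a change of variables (\cite{L2}, Chapter III, \S 3).

\begin{proposition}\label{noether}
An affine algebra of dimension $d$ is finite over the image of a homomorphism from $k[x_1,\ldots,x_d]$.
\end{proposition}

The next result is due to Artin and Pfister when $k=\BR$ (\cite{L1}, Chapter XI, \S 4). It is elementary in positive characteristic. In the remaining case, $F(\sqrt{-1})$ has $2$-cohomological dimension $\leq d+1$, and Pfister's argument applies because of the Milnor conjecture \cite{OVV}; see (\cite{Pf}, Chapter 7).

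\begin{theorem}\label{pfister}
Let $A$ be an affine domain of dimension $\leq d$ with fraction field $F$. An element of $A$ which is non-negative on $V(A)$ is a sum of squares in $F$. Every sum of squares in $F$ is a sum of $2^{d+1}$ squares.
\end{theorem}

We use Serre's splitting theorem in the form given by Eisenbud and Evans (\cite{EE}, Theorem A).

\begin{theorem}\label{basic}
Let $A$ be a Noetherian ring of dimension $\leq d$, and let $Q$ be a finitely generated module with $\dim Q\otimes\kappa(\p)>d$ for every prime $\p$. Then some element of $Q$ has non-zero image in every $Q\otimes\kappa(\p)$.
\end{theorem}

The rest of this section is needed only for Theorem B. As usual, $(-1)$-connected means non-empty, and $i$-connected is no condition if $i<-1$. The carrier lemma and the nerve theorem read as follows (\cite{Bj}, 10.1 and 10.6).

\begin{proposition}\label{nerve}
Let $S$ and $K$ be simplicial complexes.

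$(1)$ Assign to each simplex $\sigma$ of $S$ a subcomplex $K_\sigma\subset K$, preserving inclusions. If each $K_\sigma$ is $(\dim\sigma-1)$-connected, then there is a continuous map $S\to K$ taking each $\sigma$ into $K_\sigma$. If each $K_\sigma$ is contractible, then any two such maps are homotopic.

$(2)$ Let $K$ be covered by subcomplexes such that every non-empty intersection of $t$ of them is $(i-t+1)$-connected. Then $K$ is $i$-connected if and only if the nerve of the covering is.
\end{proposition}

Call a complex {\it $r$-conic} if, for every set $S$ of at most $r$ vertices, there is a vertex $e$ such that $\sigma\cup\{e\}$ is a simplex for all simplices $\sigma\subset S$. The following lemma is known; see \cite{Ka} for flag complexes, and also \cite{F}.

\begin{lemma}\label{conic}
A $(2i+2)$-conic complex is $i$-connected.
\end{lemma}

\begin{proof}
This is clear for $i=-1$. For $i\geq 0$, cover the complex by the closed stars of its vertices, which are contractible. An intersection of $t\leq 2i+2$ stars is $(2i+2-t)$-conic, as one sees by adjoining their centres to $S$. So it is non-empty, and for $t\geq 2$ it is $(i-t+1)$-connected by induction. The nerve contains every set of at most $i+2$ vertices, so it is $i$-connected. Now apply (\ref{nerve}).
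\end{proof}

Let $K_n(A)$ be the complex whose simplices are the orthonormal subsets of $A^n$. Randal-Williams and Wahl (\cite{RW}, Theorem 1.10, Proposition 2.14 and Theorem 3.1) prove a general stability theorem. For quadratic spaces it says the following.

\begin{theorem}\label{rw}
Let $n_0\geq 0$ and $c\geq 2$ be integers. Assume that

$(1)$ $E\perp A^j\simeq A^{n+j}$ with $n\geq n_0$ implies $E\simeq A^n$, and

$(2)$ for $n\geq 1$ and $i=\lfloor (n-2)/c\rfloor$, the complex $K_{n_0+n}(A)$ is $i$-connected, and the link of each simplex with $j$ vertices is $(i-j)$-connected.

\noindent Then $H_i(O_n(A),\BZ)\to H_i(O_{n+1}(A),\BZ)$ is bijective for $n\geq n_0+ci+1$.
\end{theorem}

\section{Main Theorem}

Fix $d\geq 0$ and put $p=2^{d+1}$ and $\ell=(d+1)(p+2)$. We start with sums of squares. For $k=\BR$, the second part of the next lemma is due to Mah\'e \cite{M}, with a better bound.

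\begin{lemma}\label{generic}
Let $A$ be an affine algebra of dimension $\leq d$.

$(1)$ If $a>0$, then $f^2a$ is a sum of $p+1$ squares for some $f\in A$ lying in no minimal prime.

$(2)$ If $V(A)$ is empty, then $-1$ is a sum of $\ell$ squares in $A$.
\end{lemma}

\begin{proof}
$(1)$ Inverting all such $f$ gives the product of the Artinian rings $A_\p$, with $\p$ minimal. So it is enough to write $a$ as a sum of $p+1$ squares in each $A_\p$. Elements of $1+\p A_\p$ are squares, so (\ref{pfister}) settles the case $a\notin\p$. If $a\in\p$, then $V(A/\p)$ is empty. The same argument shows that $-1$ is a sum of $p$ squares in $A_\p$, and $a$ is a difference of two squares.

$(2)$ Choose $f$ as in $(1)$ for $a=-1$. Every multiple of $f^2$ has the form $f^2(b^2-c^2)$, so it is a sum of $p+2$ squares. Since $\dim A/(f^2)<d$, we conclude by induction on $d$.
\end{proof}

The next lemma is a variant of the basic lemma of Kuhlmann, Marshall and Schwartz \cite{KMS}.

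\begin{lemma}\label{damp}
Let $A$ be an affine algebra and let $Z\subset V(A)$ be compact. Let $a\equiv b$ (mod $f^2$), where $a$ is positive and $b$ is non-negative on $Z$. Then $a=h^2b+f^2c$ for some $h,c\in A$ with $c$ positive on $Z$.
\end{lemma}

\begin{proof}
Dividing $f$ by a power of $2$, we may assume that $|f|<1$ on $Z$. Write $a=b+f^2c_0$ and put $c_n=c_0+b\sum_{i=0}^{2n-1}(1-f^2)^i$. Then
$$a=(1-f^2)^{2n}b+f^2c_n .$$
The functions $c_n$ increase on $Z$. They tend to $a/f^2$ where $f\neq 0$, and to $+\infty$ where $f=0$. By compactness, some $c_n$ is positive on $Z$.
\end{proof}

We next represent a monic polynomial over two rings $B_g$ and $B_{1+gB}$, where $g$ has no real zero. This is the covering used in \cite{OP} and \cite{K}. The degree argument at the real points is the one behind Harder's theorem.

\begin{lemma}\label{monic}
Let $B$ be an affine algebra of dimension $\leq d$ and put $m=2^{2\ell}$. Let $\psi\in B[T]$ be monic of degree $2r>0$, with no zero on $V(B)\times\BR$. Then there are comaximal elements $g,h\in B$ such that $g^2\psi$ and $h^2\psi$ are sums of $2m$ squares in $B[T]$.
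\end{lemma}

\begin{proof}
Let $B'$ be a $B$-algebra and put $\Lambda'=B'[T]/(\psi)$. Let $L$ be a $2m\times m$ matrix over $\Lambda'$ with $L^tL=0$. Denote by $\delta(L)\in B'$ the determinant, in the monomial bases, of the map
$$\{x\in B'[T]^{2m}:\deg x<r\}\longrightarrow (\Lambda')^m,\qquad x\mapsto L^tx .$$
Both modules are free of rank $2mr$ over $B'$.

We claim that, if $\delta(L)$ is a unit, then $\psi$ is a sum of $2m$ squares in $B'[T]$. Indeed, $L^t$ is then surjective over $\Lambda'$. So the image of $L$ and the kernel of $L^t$ are direct summands of rank $m$. One contains the other, so they are equal, and $q$ vanishes on this kernel. There is a vector $x=T^re_1+(\text{terms of lower degree})$ with $L^tx=0$. The polynomial $q(x)$ is divisible by $\psi$ and is monic of degree $2r$. Hence $q(x)=\psi$.

The algebra $\Lambda=B[T]/(\psi)$ has dimension $\leq d$ and no real point. By (\ref{generic}), there is $v\in\Lambda^{2\ell}$, supported on the first $\ell$ coordinates, with $q(v)=-1$. Put
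$$L(v)=\begin{pmatrix}1_m\\ \gamma(v)\end{pmatrix},\qquad g=\delta(L(v))\in B .$$
By the claim, $\psi$ is a sum of $2m$ squares in $B_g[T]$.

Suppose that $g$ vanishes at a real point. There we get a non-zero $x=(x_1,x_2)\in\BR[T]^{2m}$ of degree $<r$ with $x_1\equiv-\gamma(v)x_2$ (mod $\psi$). Then $q(x)$ is a non-zero multiple of $\psi$ of degree $<2r$, which is absurd. So $B/(g)$ has no real point. Hence there is $u\in B^{2\ell}$, supported on the last $\ell$ coordinates, with $q(u)\equiv-1$ (mod $g$).

Now take $B'=B_{1+gB}$. Then $g$ lies in the Jacobson radicals of $B'$ and $\Lambda'$. The congruences below are modulo $g$. As $q(v-u)\equiv-2$, the vector $v'=\tau_{v-u}(v)$ is defined over $\Lambda'$. It satisfies $q(v')=-1$ and $v'\equiv u$. Put $L_\pm=L(\pm u)$, so that $L_-^tL_-\equiv 0$ and $L_-^tL_+\equiv 2$. Choose a skew matrix $\Omega\in GL_m(\BZ)$ and put $X=T^rL_-\Omega L_-^t$. Then $X$ is skew and $X^2\equiv 0$. So $(1+X)(1-X)^{-1}$ is an orthogonal matrix over $\Lambda'$, congruent to $1+2X$. The matrix $L=(1+X)(1-X)^{-1}L(v')$ satisfies $L^tL=0$ and
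$$L^tx\equiv L_+^tx+4T^r\Omega^tL_-^tx .$$
The map $x\mapsto(L_+^tx,L_-^tx)$ does not involve $T$ and is invertible modulo $g$. Therefore $\delta(L)$ is a unit modulo $g$, and hence a unit of $B'$. So $\psi$ is a sum of $2m$ squares in $B'[T]$.

We finish by clearing denominators in both representations, which replaces $g$ by a power.
\end{proof}

For $k=\BR$, and without a bound on the number of squares, the following is a case of Schm\"udgen's theorem \cite{S}.

\begin{proposition}\label{squares}
There is an integer $P=P(d)\geq 1$ such that, in a compact affine algebra $A$ of dimension $\leq d$, every $a>0$ is a sum of $P$ squares.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from the zero ring. So let $\dim A=d$. By (\ref{noether}), $A$ is finite over the image of $R=k[x_1,\ldots,x_n]$ for some $n\leq d$, and we use a second induction on $n$. Call an element {\it short} if it is a sum of squares whose number is bounded in terms of $d$ and $n$. The sum and the product of two short elements are short.

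Choose $\varepsilon\in A$ lying in exactly those minimal primes which do not contain $a$. After dividing $\varepsilon$ by a power of $2$, we have $a-\varepsilon^2>0$. Replacing $a$ by $a-\varepsilon^2$, we may assume that $a$ lies in no minimal prime. Rescaling the $x_i$, we may also assume that
$$\alpha=1-x_1^2-\cdots-x_{n-1}^2\quad\text{and}\quad\beta=1-x_n^2$$
are positive on $V(A)$. If $n=0$, put $\alpha=\beta=1$.

By (\ref{generic}), there is $f_0\in A$, lying in no minimal prime, such that $f_0^2a$, $f_0^2a\alpha$ and $f_0^2a\beta$ are short. Let $I\subset R$ be the inverse image of $f_0A$. Then $\dim R/I<d$. So $I$ does not map into any of the finitely many primes $\p$ with $\dim A/\p=d$. Choose $f\in I$ whose image avoids all of them. Then $f^2a$, $f^2a\alpha$ and $f^2a\beta$ are short, and $\dim A/(af^2)<d$.

By induction, $a$ is congruent to a short element modulo $af^2$. Write this element as $a(1+2f^2b)$. Then
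$$(1+f^2b)^2a=a(1+2f^2b)+(fb)^2f^2a$$
is short. Let $b^j+r_1b^{j-1}+\cdots+r_j=0$ with $r_i\in R$, and put $g=1+\sum r_i(-f^2)^i\in R$. Multiplying the equation by $(-f^2)^j$ shows that $1+f^2b$ divides $g$ in $A$. So $g^2a$ is short. Apply (\ref{damp}) in $R$, with $Z=\{\alpha\geq0,\ \beta\geq 0\}\subset\BR^n$. We get $1=h^2g^2+f^2c$ with $c\in R$ positive on $Z$. It remains to show that $f^2ac$ is short.

If $n=0$, then $c$ is a positive element of $k$, hence a sum of four squares, and we are done. Let $n\geq 1$ and write $T=x_n$. Choose a power $\lambda$ of $2$ with $\lambda^2c>1$ on $Z$, and put
$$\psi=\lambda^2c+(T^2-1)T^{2r-2}.$$
For large $r$, this is monic of degree $2r$ in $T$ and is positive wherever $\alpha\geq 0$. Indeed, positivity is clear for $|T|\leq 1$. For some $\eta>0$, the function $c$ remains positive when $|T|\leq 1+\eta$. For $|T|\geq 1+\eta$, the second term dominates.

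The algebra $B=k[x_1,\ldots,x_{n-1},y]/(y^2-\alpha)$ is compact, has dimension $\leq n\leq d$, and is finite over $k[x_1,\ldots,x_{n-1}]$. So its positive elements are short. By (\ref{monic}), there are comaximal $g_1,h_1\in B$ such that $g_1^2\psi$ and $h_1^2\psi$ are short. Replacing $h_1$ by a multiple, we get first $h_1\equiv 1$ (mod $g_1^2$), and then, by (\ref{damp}), $1=h_1^2+g_1^2c_1$ with $c_1>0$. Hence $\psi$ is short in $B[T]=R\oplus Ry$.

Taking components in $R$, we obtain $\psi=\sigma_1+\alpha\sigma_2$ with $\sigma_1,\sigma_2$ short in $R$. Therefore
$$\lambda^2f^2ac=f^2a\,\sigma_1+f^2a\alpha\,\sigma_2+f^2a\beta\,T^{2r-2}$$
is short.
\end{proof}

We can now construct unit vectors in general position.

\begin{lemma}\label{avoid}
Let $A$ be a compact affine algebra of dimension $\leq d$. Let $M\subset A^n$ be a submodule with $\dim M(\p)\leq j$ for all $\p$, where $n\geq j+d+P+2$. Then there is a unit vector $e$, orthogonal to $e_n$, whose image lies outside $M(\p)$ for every $\p$.
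\end{lemma}

\begin{proof}
Put $r=j+d+1$. Apply (\ref{basic}) to the cokernel of the projection $M\to A^r$ on the first $r$ coordinates. We get $a\in A^r$ which lies outside the projection of $M(\p)$ for every $\p$. Dividing $a$ by a power of $2$, we may assume that $1-q(a)>0$. By (\ref{squares}), $1-q(a)=q(y)$ for some $y\in A^P$. Take $e=(a,y,0,\ldots,0)$.
\end{proof}

Define $C=C(d)$ by $C(-1)=0$ and $C(d)=C(d-1)+p+2P+d+3$. In particular $C\geq d+P+4$.

\begin{proposition}\label{perp}
Let $A$ be a compact affine algebra of dimension $\leq d$, and let $M$ be a direct summand of $A^n$ of rank $\leq j$. If $n\geq C(j+1)$, then $M^\perp$ contains a unit vector.
\end{proposition}

\begin{proof}
We use induction on $d$. A vector whose norm is $1$ plus a nilpotent can be rescaled to a unit vector. So we may assume that $A$ is reduced.

Put $n'=(p+1)j+P$ and $n''=n-n'$. Then $n''$ is at least $(j+1)\,C(d-1)$ and at least $j+d+P+2$. Take $e$ as in (\ref{avoid}) and replace $M$ by $\tau_{e-e_n}(M)$. The projection $M\to A^{n-1}$ is now injective at every prime, so it is split injective. Repeat this with its image, $n'$ times in all. We may then assume that $A^n=A^{n''}\perp A^{n'}$, and that $M$ projects onto a direct summand $M''$ of $A^{n''}$ of rank $\leq j$.

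Let $F$ be the residue field of a minimal prime. By (\ref{pfister}), a non-zero vector over $F$ has the same norm as some non-zero vector of $F^{p+1}$. This includes isotropic vectors, whose existence makes $-1$ a sum of $p$ squares. Applying Witt's theorem $j$ times, we can move any $j$ vectors of $F^{n'}$ into $F^{(p+1)j}$. So $F^{n'}$ contains $P$ orthonormal vectors which are orthogonal to $M$.

Do this at all minimal primes and clear denominators. We get a non-zero-divisor $f$ and vectors $x_1,\ldots,x_P\in A^{n'}\cap M^\perp$ with $\langle x_a,x_b\rangle=f^2\delta_{ab}$.

By induction, applied to $A/(f^2)$, there is $y\in A^{n''}$ orthogonal to $M''$ with $q(y)\equiv 1$ (mod $f^2$). By (\ref{damp}) and (\ref{squares}),
$$1=h^2q(y)+f^2(c_1^2+\cdots+c_P^2)$$
for some $h,c_a\in A$. Then $hy+\sum c_ax_a$ is a unit vector in $M^\perp$.
\end{proof}

The next two lemmas allow us to drop compactness. When $8$ divides $n$, we let the matrices $J_i$ act on $A^n$ block by block.

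\begin{lemma}\label{contract}
Let $A$ be an affine algebra and let $n$ be a multiple of $8$. Let $x=w+t$ be a unit vector of a quadratic space $E\perp A^n$, with $w\in E$ and $t\in A^n$. Put $s=q(t)$, and define $\iota:A^8\to A^n$ by $\iota(b)=\sum b_iJ_it$. Then, for every $m\geq 0$, some isometry of $E\perp A^n$ takes $x$ into $E+\iota(s^mA^8)$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. Let $v=w'+\iota(b)$ be a unit vector with $w'\in E$ and $b\in s^mA^8$. The matrices
$$\zeta_\pm=\tfrac14(\pm 1+3J_1+2J_2+J_3+J_4)$$
are orthogonal, because $1+9+4+1+1=16$. Since $\iota$ multiplies inner products by $s$, the vectors $c_\pm=w'+\iota(\zeta_\pm b)$ are unit vectors, and all inner products among $v,c_+,c_-$ are congruent to $1$ modulo $s$. Hence
$$\tau_{c_-}\tau_{c_+}(v)=v-2\lambda c_++2\mu c_-,\qquad\lambda\equiv\mu\equiv 1\pmod s .$$
Its component in $A^n$ is $\iota((1-2\lambda\zeta_++2\mu\zeta_-)b)$. As $1-2\zeta_++2\zeta_-=0$, this lies in $\iota(s^{m+1}A^8)$.
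\end{proof}

\begin{lemma}\label{clear}
Let $F$ be a quadratic space over an affine algebra $A$ and let $s\in A$. Let $r,z\in F_s$ be orthogonal vectors with $q(r)=2$ and $q(z)=1$. For every $m$, there is an integer $m'$ with the following property. Let $v\in F$ be a unit vector such that, in $A_s$, we have $\langle v,z\rangle=0$ and $\langle v,r\rangle$ lies in the image of $s^{m'}A$. Then there is an isometry $g$ of $F$ with $g\equiv 1$ (mod $s^m$) and $g(v)=\tau_r(v)$ in $F_s$.
\end{lemma}

\begin{proof}
Increasing $m$, we may assume that $s^m\End(F)$ has no $s$-torsion. Choose $a\geq 0$ such that $s^ar$ and $s^az$ come from $F$, and put $m'=m+4a$. Let
$$\theta=\langle v,r\rangle,\qquad u=r+\theta(z-v).$$
Then $\langle u,v\rangle=0$ and $q(u)=2-2\theta^2+2\theta^2=2$. So $\tau_r\tau_u(v)=\tau_r(v)$.

We have $\tau_u(x)=x-\langle x,u\rangle u$, and similarly for $\tau_r$. Hence $\tau_r\tau_u-1=\tau_r(\tau_u-\tau_r)$ is the image of some $Y\in s^{m'-4a}\End(F)$. Put $g=1+Y$ and let $g^*$ be its adjoint. Then $g^*g-1$ lies in $s^m\End(F)$ and vanishes over $A_s$. So it is zero, and $g$ is an isometry.
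\end{proof}

\begin{proposition}\label{main}
Let $A$ be an affine algebra of dimension $\leq d$ and let $E$ be a quadratic space over $A$. If $n\geq 16C$, then the orthogonal group of $E\perp A^n$ is transitive on unit vectors.
\end{proposition}

\begin{proof}
Enlarging $E$, we may assume that $n=16C$. Let $x=w+t$ be a unit vector, and let $s$ and $\iota$ be as in (\ref{contract}). We shall move $x$ to $e_n$.

Let $B\subset A_s$ be the $k$-algebra generated by the elements $t_at_b/s$. It has dimension $\leq d$. It is compact, since the squares of its generators add up to $1$. The matrix
$$s^{-1}\sum_{i=0}^7(J_it)(J_it)^t$$
is an idempotent with entries in $B$. Its image $M_0$ is a direct summand of $B^n$ of rank $\leq 8$, and $\iota(A^8)$ maps into $M_0\otimes_BA_s$.

By (\ref{avoid}), there is a unit vector $c_1\in B^n$, orthogonal to $c_2=e_n$, such that $M_0+Bc_1$ is a direct summand. By (\ref{perp}), there is a unit vector $c_0$ orthogonal to $M_0+Bc_1$. For $i=0,1$, put
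$$r_i=c_i-c_{i+1},\qquad M_{i+1}=\tau_{r_i}(M_i).$$
As $\tau_{r_i}(c_i)=c_{i+1}$, each $M_i$ is orthogonal to $c_i$. Since $\langle r_i,c_i\rangle=1$, the module $M_i+Br_i$ is a direct summand of rank $\leq 9$. By (\ref{perp}), there is a unit vector $z_i\in B^n$ orthogonal to it.

Say that a unit vector of $E\perp A^n$ has {\it type} $(i,m)$ if its component in $A^n$ lies in $s^mA^n$ and maps into $M_i\otimes_BA_s$. Let $i\leq 1$ and let $m$ be given. If $m''\geq m$ is large enough, then every vector of type $(i,m'')$ satisfies the hypotheses of (\ref{clear}) for $r_i$, $z_i$ and $m$. The isometry given by that lemma takes it to a vector of type $(i+1,m)$.

By (\ref{contract}), the orbit of $x$ contains a vector of type $(0,m)$ for every $m$. So it contains a vector $v$ of type $(2,m)$, where we take $m$ so large that $s^mA$ has no $s$-torsion. Then $\langle v,e_n\rangle$ lies in $s^mA$ and vanishes in $A_s$. Hence $v$ is orthogonal to $e_n$, and $\tau_{v-e_n}(v)=e_n$.
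\end{proof}

Put $N=C^2+16C+1$. Cancellation follows at once from transitivity.

\begin{theorem}\label{cancel}
Let $A$ be an affine algebra of dimension $\leq d$. Let $D$ be an orthogonal sum of quadratic spaces of rank one, and let $H$ be an orthogonal summand of a sum of copies of $D$. Suppose that $E$ has the sum of $N$ copies of $D$ as an orthogonal summand. If $E\perp H\simeq E'\perp H$, then $E\simeq E'$.
\end{theorem}

\begin{proof}
Adding a complement, we may assume that $H$ is a sum of copies of $D$. Cancelling one summand of rank one at a time, we may assume that $H=D$ has rank one. Then $D\otimes D\simeq\langle 1\rangle$, so tensoring with $D$ reduces us to $D=\langle 1\rangle$. Now $E$ and $E'$ are the orthogonal complements of two unit vectors in $E\perp\langle 1\rangle$. They are isometric by (\ref{main}).
\end{proof}

We turn to homological stability. For a direct summand $M$ of $A^n$, let $K(M)$ be the complex of orthonormal subsets of $M^\perp$. We compare it with a larger complex, in the manner of the nerve argument of Mirzaii and van der Kallen \cite{MK}.

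\begin{proposition}\label{connected}
Let $A$ be a compact affine algebra of dimension $\leq d$, and let $M$ be a direct summand of $A^n$ of rank $\leq j$. If $i\geq-1$ and $n\geq (j+2i+C)\,C$, then $K(M)$ is $i$-connected.
\end{proposition}

\begin{proof}
We use induction on $i$, the case $i=-1$ being (\ref{perp}). Let $i\geq 0$. Let $U$ be the complex whose simplices are the finite sets of unit vectors in $M^\perp$ which are linearly independent modulo $M(\p)$ for every $\p$. It contains $K(M)$ and has the same vertices.

We first show that $U$ is $(2i+2)$-conic. Let $S$ be a set of at most $2i+2$ vertices. By repeated use of (\ref{perp}), $M^\perp$ contains $2i+C$ orthonormal vectors. Let $G$ be their span. The orthogonal projection on $G$ kills $M$. Apply (\ref{avoid}) in $G$ to the span of the projection of $S$. We get a unit vector $e\in G$ which, at every prime, lies outside the span of $M$ and $S$. This is the required vertex. So $U$ is $i$-connected by (\ref{conic}).

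By induction, it is enough to contract a simplicial map $\varphi$ from a triangulated $i$-sphere to $K(M)$. Extend $\varphi$ to a simplicial map $\Phi$ from a triangulated $(i+1)$-ball to $U$. To each simplex $\rho$ of the ball we attach a subcomplex $K_\rho$ of $K(M)$. If $\rho$ is a vertex, then $K_\rho$ is the closed star of $\Phi(\rho)$. If $\dim\rho=a\geq 1$, then $K_\rho=K(M_\rho)$, where $M_\rho$ is spanned by $M$ and $\Phi(\rho)$.

The module $M_\rho$ is a direct summand of rank $\leq j+a+1$, and
$$(j+a+1)+2(i-a)\leq j+2i .$$
So $K_\rho$ is $(i-\dim\rho)$-connected, by induction if $\dim\rho\geq 1$ and trivially otherwise. Also, $K_\rho$ decreases when $\rho$ increases.

A $b$-simplex of the barycentric subdivision of the ball is a chain $\rho_0\subset\cdots\subset\rho_b$, and $b-1\leq i-\dim\rho_0$. By (\ref{nerve}), there is a map $\Psi$ from the ball to $K(M)$ which takes each such simplex into $K_{\rho_0}$. If the chain lies in the boundary sphere, then $\varphi$ and $\Psi$ both take it into the closed star of the simplex $\varphi(\rho_0)$ in $K(M)$. These stars are contractible. By (\ref{nerve}) again, $\varphi$ is homotopic to the restriction of $\Psi$, so it is null-homotopic.
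\end{proof}

\begin{theorem}\label{stability}
Let $A$ be an affine algebra of dimension $\leq d$. Then the map $H_i(O_n(A),\BZ)\to H_i(O_{n+1}(A),\BZ)$ is bijective for $n\geq N+2Ci$, and in particular for $n\geq N(i+1)$.
\end{theorem}

\begin{proof}
The coordinates of finitely many unit vectors of $A^n$ generate a compact subalgebra of dimension $\leq d$. So every finite subcomplex of $K_n(A)$ is defined over such a subalgebra. Let $n\geq (2i+C)\,C$. Then (\ref{connected}) shows that $K_n(A)$ is $i$-connected, and that the link of each simplex with $j$ vertices is $(i-j)$-connected. Hence condition $(2)$ of (\ref{rw}) holds with $n_0=N-1$ and $c=2C$. Condition $(1)$ follows from (\ref{main}), applied $j$ times.
\end{proof}

\begin{remark}\label{sharp}
The hypotheses of Theorem A cannot be omitted. Parimala \cite{Pa} constructed a positive definite space over $\BR[X,Y]$ which is not extended from $\BR$. Splitting off unit vectors as long as possible leaves a non-zero definite space $G$ with no unit vector.

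$(1)$ {\it Large rank is not enough.} Let $A$ be the coordinate ring of the product of the real $2$-sphere and the plane, and let $T$ be the tangent module of the sphere. Let $G^m$ be the sum of $m$ copies of $G\otimes A$. Then $T\perp G^m$ and $A^2\perp G^m$ become isometric after adding $\langle 1\rangle$. But the first space has no unit vector. Indeed, over each real point of the sphere, the components of such a vector in $G$ would have bounded norm. This norm would be constant, hence zero. We would get a nowhere vanishing vector field on the sphere.

$(2)$ {\it The space $H$ cannot be arbitrary.} Let $A=\BR[X,Y]$ and let $r$ be the rank of $G$. By Karoubi's theorem (\cite{L2}, Chapter VII), $G\perp A^n$ and $A^{r+n}$ become isometric after adding hyperbolic planes. They are never isometric, since all unit vectors of $A^{r+n}$ are constant.

$(3)$ {\it We need $1/2\in A$.} Over $\BZ/2$, a row $(1,\ldots,1)$ of odd length $>1$ has norm $1$ and is orthogonal to no vector of norm $1$.
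\end{remark}

\begin{remark}
By passing to the limit, both theorems hold for every $k$-algebra whose affine subalgebras have dimension $\leq d$. This includes all $k$-subalgebras of localizations of an affine algebra of dimension $d$. Our value of $N$ is doubly exponential in $d$. The tangent bundles of even spheres give $N>d$, and we do not know the true rate of growth. Lemma \ref{damp} uses the Archimedean property, so the proof gives no bound in terms of Krull dimension for algebras over an arbitrary real closed field.
\end{remark}

\end{document}
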